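# The limit law of every connected subgraph count in scale-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the number of copies of any fixed connected graph $F$ on at least three vertices in the Chung–Lu, Norros–Reittu and generalized random graphs and in the erased configuration model. The result holds for every degree exponent $\tau\in(2,3)$, critical values included. We give the exact scale of the fluctuations and a necessary and sufficient combinatorial condition for asymptotic normality. The non-normal limits involve polynomials in a Poisson process and need not be stable. For example, the number of triangles in the erased configuration model is asymptotically normal exactly when $\sqrt5<\tau\le 7/3$.

## 1. Introduction

### 1.1 The problem and previous results

Bloznelis, Karjalainen and Leskelä [1] single out the problem of finding the asymptotic distribution of subgraph counts in sparse complex networks. For superpositions of Bernoulli graphs they prove normal limits for 2-connected subgraphs, and stable limits for balanced 2-connected ones. Their conditions reduce the count to a sum of independent variables.

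Limit theories covering all subgraphs exist for $G(n,p)$ [2] and for dense graphon models [3]. In power-law models, limit laws are known for special families: cliques and certain trees in two geometric models [4, 5], and triangles in preferential attachment [6].

For the standard models with infinite-variance degrees, the best results are the following.

- Van der Hofstad, van Leeuwaarden and Stegehuis [7] introduced a variational problem for the degrees in a typical copy of $F$. When its optimizer is unique they obtain the scaling of the count. When all optimal degrees are moreover of order $\sqrt n$, they prove a law of large numbers.
- The orders of means and variances are studied in [8, 9]. The variance of the triangle count changes exponent at $\tau=7/3$ [8].
- Limit laws for the clustering coefficient follow from the law of large numbers for triangles and stable limits for sums of powers of the degrees [10].
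- Upper large deviations are treated in [11, 12].

To our knowledge, the law of the fluctuations in these models was unknown even for triangles. We determine it for every connected $F$, with no assumption of balance, 2-connectivity or uniqueness of an optimizer. We do not treat induced counts, $\tau\ge3$, or the community model of [1].

### 1.2 Models

Fix $\tau\in(2,3)$ and put
$$\gamma=\tau-1\in(1,2),\qquad \theta=1-\frac1\gamma\in(0,\tfrac12),\qquad \omega=1-\frac\gamma2\in(0,\tfrac12).$$
Let $W_1,\dots,W_n$ be i.i.d. weights, bounded below by a positive constant, with $\mathbb P(W_1>t)\sim ct^{-\gamma}$. Put $\mu=\mathbb EW_1$ and $L=\sum_iW_i$.

**Independent edges.** Given the weights, $i$ and $j$ are joined independently with probability $h(W_iW_j/\ell_n)$. Here $h(t)$ is $\min(t,1)$ (Chung–Lu), $1-e^{-t}$ (Norros–Reittu) or $t/(1+t)$ (generalized random graph). The normalization is either *fixed*, $\ell_n=\mu n$, or *random*, $\ell_n=L$.

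**Erased configuration model (ECM).** The weights are integers and vertex $i$ has $W_i$ half-edges. If $L$ is odd, add one half-edge belonging to no vertex. Match the $\ell_n\in\{L,L+1\}$ half-edges uniformly. Distinct vertices are adjacent if some pair joins them. This model has random normalization, and for it we set $h(t)=1-e^{-t}$.

Throughout, $F=(V,E)$ is connected with $k\ge3$ vertices. We let $N$ be the number of embeddings of $F$, that is, $|\mathrm{Aut}\,F|$ times the number of copies.

### 1.3 Results

Let $i_j(G)$ be the number of vertices of degree $j$ in $G$.

**Theorem 1.** *In each model, for every $F$ and every $\tau\in(2,3)$, the count $N$, suitably centred and scaled, converges in distribution to a nondegenerate limit. With fixed normalization the limit is normal if and only if*
$$i_0(F-S)+\frac{\tau-2}{\tau-1}\,i_1(F-S)\le |S|-\frac12\qquad\text{for all nonempty }S\subseteq V.\tag{1}$$
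*With random normalization it is normal if and only if (1) holds and $\tau>\sqrt5$.*

By convergence of types, the conclusion does not depend on the choice of centring and scaling. We now describe the scale and the limit.

**Exponents.** For a graph $\Gamma$ let
$$f^\Gamma(x)=\sum_{v\in V(\Gamma)}(1-\gamma x_v)+\sum_{uv\in E(\Gamma)}\min(0,x_u+x_v-1),\qquad f=f^F .$$
This is the function of [7, 8]: the expected number of copies with weights near $n^{x_v}$ is about $n^{f(x)}$. For $S\subseteq V$ define $x^S\in[0,1/\gamma]^V$ by
$$x^S_v=\begin{cases}1/\gamma& v\in S,\\ 0& v\notin S,\ \deg_Fv=1,\\ \theta& v\notin S,\ \deg_Fv\ge2,\ \deg_{F-S}v\le1,\\ 1/2& v\notin S,\ \deg_{F-S}v\ge2.\end{cases}$$
Put $\alpha(S)=f(x^S)$ and
$$\alpha_0=\alpha(\emptyset),\quad \alpha_1=\max_{S\ne\emptyset}\alpha(S),\quad \alpha=\max(\alpha_0,\alpha_1),\quad \rho=\max(\alpha_1,\alpha_0-\omega/2).$$
With the convention $\dim\emptyset=-\infty$, let
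$$d=\dim\mathrm{conv}\{x^S:\alpha(S)=\alpha\},\qquad d_1=\max_v\ \dim\mathrm{conv}\{x^S:v\in S,\ \alpha(S)=\alpha_1\}.$$
Set $\beta=0$, $d_1+\frac12$ or $d_1$ according as $\alpha_1$ is less than, equal to or greater than $\alpha_0-\omega/2$. We call $\alpha_1\le\alpha_0-\omega/2$ the *Gaussian case* and $\alpha_1>\alpha_0-\omega/2$ the *hub case*. Section 2 shows that the Gaussian case is exactly (1).

**Centring and scale.** Let $Q$ be the nonincreasing quantile function of $W_1$ and put $w(r)=Q(r/n)$. We realize $W_i=w(R_i)$, where the *ranks* $R_i$ are i.i.d. uniform on $(0,n]$. Then $w(r)\asymp(n/r)^{1/\gamma}$, and $w(r)\sim(cn/r)^{1/\gamma}$ when $r=o(n)$. Define
$$p^\Gamma(r)=\prod_{uv\in E(\Gamma)}h\Big(\frac{w(r_u)w(r_v)}{\mu n}\Big),\qquad p=p^F.$$
For a function $q$ of $(r_v)_{v\in V}$ and $A\subseteq V$, write
$$q_A(r_A)=\int_{(1,n]^{V\setminus A}}q(r)\,dr_{V\setminus A}.$$

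Let $\kappa^\ell(r)$ be the probability that a given injection $V\to[n]$ is an embedding, when its vertices have ranks $r$ and the normalizer equals $\ell$. With independent edges, $\kappa^{\mu n}=p$. In the ECM we interpolate linearly between even values of $\ell$. Put
$$g=\sum_{v\in V}p_v,\qquad a_n^2=\int_1^ng(r)^2\,dr,\qquad b_n=\kappa^{\mu n}_\emptyset .$$
Thus $b_n$ is a truncated mean. Let $a_n'=0$ for fixed normalization, and $a_n'=\frac{k\gamma c^{1/\gamma}}{2\mu}n^{-\theta}b_n$ for random normalization.

**Poisson functionals.** Let $\eta$ be a unit-rate Poisson process on $(0,\infty)$. For a function $\varphi$ on $(0,\infty)^A$, let $I(\varphi)$ be the limit in probability, as $M\to\infty$, of
$$\sum_{B\subseteq A}(-1)^{|A\setminus B|}\sum^{\ne}_{r_B\in(\eta\cap(0,M])^B}\ \int_{(1,M]^{A\setminus B}}\varphi(r)\,dr_{A\setminus B},\tag{2}$$
where $\sum^{\ne}$ runs over tuples of distinct points. Let $Y=I(r^{-1/\gamma})-1/\theta$. This is a $\gamma$-stable variable, totally skewed to the right.

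**Theorem 2.** *There are positive constants $C_1,C_2$ with*
$$a_n\sim C_1n^\rho(\log n)^\beta,\qquad b_n\sim C_2n^\alpha(\log n)^d .$$
*Moreover*
$$N-b_n=a_nZ_n-a_n'Y_n,\qquad\text{where }(Z_n,Y_n)\Rightarrow(Z,Y).$$
*In the Gaussian case, $Z$ is standard normal and independent of $Y$. In the hub case,*
$$Z=\sum_{\emptyset\ne A\subseteq V}I(\varphi_A),\qquad \varphi_A=\lim_{n\to\infty}p_A/a_n ,$$
*and all these limits exist.*

**Theorem 3.** *If $\alpha_1\le\alpha_0$, then $N/b_n\to1$ in probability. If $\alpha_1>\alpha_0$, then $N/b_n$ converges in distribution to a nonconstant, almost surely positive variable.*

For triangles with random normalization, the theorems give the following (see Section 7).

| $\tau$ | scale of $N-b_n$ | limit |
|---|---|---|
| $(2,\sqrt5)$ | $n^{3\omega-\theta}$ | $(\tau-1)$-stable, skewed left |
| $\sqrt5$ | $n^{5\omega/2}$ | normal plus an independent stable |
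| $(\sqrt5,7/3)$ | $n^{5\omega/2}$ | normal |
| $7/3$ | $n^{5/6}\sqrt{\log n}$ | normal |
| $(7/3,3)$ | $n^{2(1+\theta)\omega}$ | $\frac{\tau-1}{2\tau-4}$-stable, skewed right |

Three sources of randomness compete: the roughly $n^\omega$ vertices of weight near $\sqrt n$, the few largest weights, and the total weight $L$. The central step of the proof is to show that the randomness of the edges never competes with them, for any $F$ (Lemma 5 and Proposition 11). What remains is a $U$-statistic in the ranks, to which we apply Hoeffding's decomposition. For earlier Poisson limits of heavy-tailed $U$-statistics, see [13].

## 2. The exponents

The hyperplanes $x_u+x_v=1$, $uv\in E(\Gamma)$, cut the cube $[0,1/\gamma]^{V(\Gamma)}$ into polytopes. On each of them the concave function $f^\Gamma$ is affine. Call their vertices *corners*. The set of maximizers of $f^\Gamma$, or of $f^\Gamma$ plus an affine function, is the convex hull of the maximizing corners.

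At a corner, every component of the graph of edges with $x_u+x_v=1$ contains an odd cycle or a coordinate in $\{0,1/\gamma\}$. Otherwise we could perturb the two sides of the component in opposite directions. Hence all coordinates of a corner lie in $\{0,\theta,\frac12,\frac1\gamma\}$, the four values found in [7].

Put $\Phi_v(x)=2f(x)-(1-\gamma x_v)$, and let $P_v$ be the set of points of the cube where $\Phi_v=2\rho$.

**Lemma 4.**

(a) *On the cube, $\max f=\alpha$. The maximizers form the set $\mathrm{conv}\{x^S:\alpha(S)=\alpha\}$.*

(b) *We have $\max_{v,x}\Phi_v(x)=2\rho$. The set $P_v$ is the convex hull of the $x^S$ with $v\in S$ and $\alpha(S)=\rho$, together with $x^\emptyset$ in the Gaussian case.*

(c) *If $F$ has a leaf, then $\alpha_1\ge\alpha_0-\theta\omega$. If $F$ has no leaf, then $\alpha_0=k\omega$ and*
$$\alpha(S)-\alpha_0=\omega\big(i_0(F-S)+\theta\, i_1(F-S)-|S|\big).\tag{3}$$
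*The Gaussian case is equivalent to (1).*

*Proof.* Suppose $x_v=1/\gamma$ on $S$ and $x_v\le\frac12$ off $S$. Every corner has this form. If $v\notin S$ has $s_v$ neighbours in $S$ and $j_v$ outside $S$, then
$$f(x)=\sum_{v\notin S}\Big[1-\gamma x_v+j_v(x_v-\tfrac12)+s_v\min(0,x_v-\theta)\Big].$$
The summand has slope $j_v+s_v-\gamma$ on $[0,\theta]$ and slope $j_v-\gamma$ on $[\theta,\frac12]$. Since $1<\gamma<2$, its unique maximizer is $x_v^S$. This proves (a).

For a non-leaf, the maximum of the summand is $2\omega$, $(1+\theta)\omega$ or $\omega$ according as $j_v=0$, $j_v=1$ or $j_v\ge2$. This gives (3). For a leaf the maximum is $1/\gamma$ if $s_v=1$, and $\frac12$ otherwise. So if $u$ is adjacent to a leaf, then
$$\alpha(\{u\})\ge\alpha_0-\omega+\tfrac1\gamma-\tfrac12=\alpha_0-\theta\omega>\alpha_0-\omega/2 .$$
Condition (1) also fails for $S=\{u\}$. This proves (c).

At a corner with $S\neq\emptyset$ we have $\Phi_v\le2\alpha(S)$, with equality exactly when $x=x^S$ and $v\in S$. At a corner with $S=\emptyset$ we have $\Phi_v\le2\alpha_0-\omega$, with equality exactly when $x=x^\emptyset$ and $v$ is not a leaf. There are no leaves in the Gaussian case, so (b) follows. ∎

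**Lemma 5 (overlap inequality).** *Let $H\subseteq F$ have at least two vertices. Then $2f(x)-f^H(x)\le2\rho$ on the cube. Equality forces $x_v=1/\gamma$ for all $v\in V(H)$.*

*Proof.* Let $x$ maximize $2f-f^H=f^H+2(f-f^H)$. Call an edge $uv$ of $H$ *light* if $x_u+x_v<1$.

The function $f-f^H$ is nondecreasing in $x_u$ for every $u\in V(H)$. Hence a vertex $u$ with $x_u<1/\gamma$ lies in at most one light edge: otherwise raising $x_u$ would increase $f^H$ at rate at least $2-\gamma>0$.

Order $V(H)$ so that $x_u$ is nondecreasing, and let $z$ be the last vertex. Charge each light edge to its earlier endpoint. That endpoint has coordinate below $\frac12$, so no vertex is charged twice. Therefore $f^H(x)=\sum_ut_u$, where $t_u=1-\gamma x_u\ge0$ if $u$ is uncharged, and
$$t_u=x_v-(\gamma-1)x_u\ge(2-\gamma)x_v\ge0$$
if $u$ is charged with $uv$. Since $z$ is uncharged, $f^H(x)\ge1-\gamma x_z$. Thus $2f(x)-f^H(x)\le\Phi_z(x)\le2\rho$.

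Suppose equality holds. Then $x$ maximizes $\Phi_z$, and $t_u=0$ for all $u\ne z$. Assume some $u$ is charged with an edge $uv$. Then $x_u=x_v=0$. The vertex $v$ lies in no other light edge, so $t_v=1$ and hence $v=z$. But then raising $x_z$ increases $\Phi_z$ at rate at least $2-\gamma$, a contradiction. So no vertex is charged, and $x_u=1/\gamma$ for all $u\neq z$. The same holds for $z$, because it is last. ∎

## 3. Integrals

Write $r_v=n^{1-\gamma x_v}$. Since $h(t)\asymp\min(t,1)$, we have, uniformly for ranks in $(0,n]$,
$$p^\Gamma(r)\prod_vr_v\asymp n^{f^\Gamma(x)}.\tag{4}$$
Also, $p^\Gamma$ is nonincreasing in each $r_v$, and doubling $r_v$ reduces it by at most a constant factor. We call these two properties *monotonicity* and *doubling*.

**Lemma 6.** *Fix $B\subseteq V(\Gamma)$ and $r_B\in(0,\infty)^B$, and put $V'=V(\Gamma)\setminus B$. Let $f^*$ be the maximum of $f^\Gamma$ on the face $\{x_B\equiv1/\gamma\}$ of the cube, and let $P$ be the set of maximizers there. Then, for some $C\in(0,\infty)$,*
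$$\int_{(1,n]^{V'}}p^\Gamma\,dr_{V'}\sim Cn^{f^*}(\log n)^{\dim P}.$$
*Under the probability measure proportional to the integrand, $r_v$ is tight if $x_v\equiv1/\gamma$ on $P$. Otherwise $r_v\to\infty$ in probability.*

*Proof.* Let $T=\log n$ and $s=Tx$, so that $|dr_v|=\gamma r_v\,ds_v$. In $\mathbb R^{V'}$ write $s=Tz+y$, with $z$ in the affine hull of $P$ and $y$ orthogonal to it. The Jacobian is $T^{\dim P}$. Let $G_n(z,y)$ equal $n^{-f^*}p^\Gamma\prod_{v\in V'}\gamma r_v$ on the domain of integration, and $0$ elsewhere.

Writing $x$ as a convex combination of the corners of its polytope gives $f^*-f^\Gamma(x)\ge\delta\,\mathrm{dist}(x,P)$ for some $\delta>0$. By (4),
$$G_n(z,y)\le C\exp\big(-\delta\max\{|y|,\,T\,\mathrm{dist}(z,P)\}\big).\tag{5}$$
This provides an integrable majorant, and shows that $G_n\to0$ for $z\notin P$.

The function $f^\Gamma$ is constant on $P$, so each of its concave summands is affine on $P$. Hence each of the forms $x_v$, $1/\gamma-x_v$ and $x_u+x_v-1$ (for $uv$ an edge) either vanishes on $P$ or has a constant strict sign on its relative interior. Fix $y$, and fix $z$ in that relative interior. Then:

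- For large $n$, the indicator of the domain and the number $T(f^\Gamma(z+y/T)-f^*)$ depend only on $y$.
- The quantity $w(r_v)e^{-s_v}$ has a positive limit. It equals $Q(e^{-\gamma y_v})e^{-y_v}$ if $x_v\equiv0$ on $P$. It tends to $(c/r_v)^{1/\gamma}$ for $v\in B$, where we set $s_v=T/\gamma$. It tends to $c^{1/\gamma}$ otherwise.
- For each edge, $s_u+s_v-T$ is constant or tends to $\pm\infty$. So the ratio of its factor in $p^\Gamma$ to $\min(1,e^{s_u+s_v-T})$ has a positive limit that does not depend on $z$.

Thus $G_n(z,y)\to G(y)$. The limit is positive on the cone where $y_v>0$ whenever $x_v\equiv0$ on $P$, and $y_v<0$ whenever $x_v\equiv1/\gamma$ on $P$. This open cone is nonempty, since it contains the orthogonal component of any interior point of the face.

Dominated convergence gives the asymptotics of the integral. It also shows that $y$ is tight and that $z$ is asymptotically uniform on $P$, which gives the last assertion. ∎

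From now on $\varepsilon\in(0,1)$ is fixed but arbitrary, and constants may depend on it. For a function of $r_A$, we write $\|\cdot\|$ for the norm of $L^2((\varepsilon,n]^A,dr)$.

**Lemma 7.**

(a) *We have $a_n\sim C_1n^\rho(\log n)^\beta$ and $p_\emptyset\sim C_2n^\alpha(\log n)^d$. In particular $p_\emptyset^2/n=o(a_n^2)$.*

(b) *For $A\ne\emptyset$, we have $p_A\le Cg(1)\le C'a_n$ on $(\varepsilon,n]^A$, and $\|p_A\|\le Ca_n$. The pointwise limit $\varphi_A=\lim p_A/a_n$ exists.*

(c) *In the hub case, $a_n\asymp g(1)$, and for all $A\neq\emptyset$,*
$$\lim_{M\to\infty}\limsup_{n\to\infty}a_n^{-1}\big\|p_A\mathbf 1\{\max r_A>M\}\big\|=0.\tag{6}$$

(d) *In the Gaussian case, $g(1)=o(a_n)$, and $\|p_A\|=o(a_n)$ for $|A|\ge2$.*

*Proof.* (a) The statement on $p_\emptyset$ follows from Lemmas 4 and 6. Each $\int_1^np_up_v\,dr$ is the integral of Lemma 6 for two copies of $F$ glued at one vertex. So $a_n^2$ is asymptotic to a constant times powers of $n$ and $\log n$.

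To identify the powers, use $a_n^2\asymp\sum_v\int_1^n p_v^2$. The graph for $\int p_v^2$ has exponent $\frac12(\Phi_v(x)+\Phi_v(x'))$, where $x_v=x_v'$. This is at most $2\rho$, with equality on
$$P_v^{(2)}=\{(x,x')\in P_v\times P_v:x_v=x_v'\}.$$
By Lemma 4(b), the largest dimension of these sets is $2\beta$. In the boundary case $\alpha_1=\alpha_0-\omega/2$, this uses that $P_v$ is a pyramid with apex $x^\emptyset$ and base in $\{x_v=1/\gamma\}$. Finally, $2\alpha-1<2\alpha-\omega\le2\rho$.

(b) Let $v\in A$. Monotonicity and doubling give $p_A\le Cp_{A\setminus v}$ for $r_v>\varepsilon$, and $p_A\le p_{A\setminus v}/(M-1)$ for $r_v>M$. Hence
$$\int_\varepsilon^np_A^2\,dr_v\le Cp_{A\setminus v}^2,\qquad \int_M^np_A^2\,dr_v\le\frac{p_{A\setminus v}^2}{M-1}.$$
Similarly $p_v\le Cg(1)$ on $(\varepsilon,n]$, $g(1)\le Ca_n$ and $\|p_v\|\le Ca_n$. Induction on $|A|$ gives the stated bounds. It also gives (6) for $|A|\ge2$, in both cases. By Lemma 6 and (a), the bounded sequence $p_A(r_A)/a_n$ is asymptotic to a constant times powers of $n$ and $\log n$, so it converges.

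(c) If $P_v$ is empty, then $\|p_v\|=o(a_n)$. Otherwise $x_v\equiv1/\gamma$ on $P_v^{(2)}$, so the normalized measures $p_v^2\,dr$ are tight by Lemma 6. This proves (6) for $|A|=1$. For large fixed $M$ it gives $a_n^2\le2Mg(1)^2$.

(d) Every $P_v$ contains $x^\emptyset$, so Lemma 6 gives $p_v(1)^2\le C\int_1^2p_v^2=o(a_n^2)$. For $|A|\ge2$, combine $p_A\le Cg(1)$ with (6). ∎

## 4. The U-statistic

For a function $q$ of $(r_v)_{v\in V}$, let $U(q)=\sum_\iota q\big((R_{\iota(v)})_{v}\big)$, the sum being over injections $\iota:V\to[n]$. Let $\nu$ be the uniform law on $(1,n]$. For a function $q$ of $r_A$, let
$$J_A(q)=\sum_{\iota:A\hookrightarrow[n]}\int q\ d\bigotimes_{v\in A}(\delta_{R_{\iota(v)}}-\nu).$$
Expanding $\delta_{R_i}=(\delta_{R_i}-\nu)+\nu$ gives
$$U(q)=\sum_{A\subseteq V}\frac{(n-|A|)_{k-|A|}}{(n-1)^{k-|A|}}\,J_A(q_A),\tag{7}$$
where $(m)_j$ is the falling factorial. The coefficients are $1+O(1/n)$.

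Let $\mathbb P_\varepsilon$ denote probability conditioned on $\min_iR_i>\varepsilon$. This event has probability tending to $e^{-\varepsilon}$. So to prove that a variable is $o_P(a_n)$, it suffices to do so under every $\mathbb P_\varepsilon$.

**Lemma 8.** *For $0\le\varepsilon<1$ we have $\mathbb E_\varepsilon J_A(q)^2\le C\|q\|^2$, with $C$ depending only on $k$. Consequently*
$$\mathbb E_\varepsilon|U(q)-q_\emptyset|\le C\Big(\sum_{A\ne\emptyset}\|q_A\|+|q_\emptyset|/n\Big).\tag{8}$$

*Proof.* Let $\nu_\varepsilon$ be the uniform law on $(\varepsilon,n]$ and put $\sigma=\nu_\varepsilon-\nu$. The density of $n\sigma$ is $O(1)$ on $(\varepsilon,1]$ and $O(1/n)$ on $(1,n]$, so it has bounded $L^2$ norm.

Substitute $\delta_{R_i}-\nu=(\delta_{R_i}-\nu_\varepsilon)+\sigma$. This writes $J_A(q)$ as a sum, over $B\subseteq A$, of terms
$$\sum_{\iota:B\hookrightarrow[n]}\int\tilde q\ d\bigotimes_{v\in B}(\delta_{R_{\iota(v)}}-\nu_\varepsilon),$$
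where $\|\tilde q\|\le C\|q\|$ by Cauchy–Schwarz. Summands with different images $\iota(B)$ are orthogonal, and each has second moment at most $\|\tilde q\|^2/(n-\varepsilon)^{|B|}$. This proves the first bound, and (8) follows from (7). ∎

We next check that $I(\varphi)$ exists when $\varphi\in L^2((\varepsilon,\infty)^A)$ for all $\varepsilon>0$. Separate the points of $\eta$ in $(0,1]$ from the rest. Then (2) becomes a finite sum, over $B\subseteq A$ and tuples $r_B$ of distinct points of $\eta\cap(0,1]$, of multiple Wiener–Itô integrals of $\varphi(r_B,\cdot)$ over $(1,M]^{A\setminus B}$. Such integrals are continuous in $L^2$, and those of positive order have mean zero [14, Ch. 12]. So (2) converges in $L^2$ conditionally on $\eta\cap(0,1]$, and
$$\mathbb E\big[I(\varphi)\mid\eta\cap(0,1]\big]=\sum^{\ne}_{r_A\in(\eta\cap(0,1])^A}\varphi(r_A).\tag{9}$$
This applies to $r^{-1/\gamma}$. By Lemma 7(b) and Fatou's lemma, it also applies to each $\varphi_A$.

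**Proposition 9.** $\displaystyle\Big(\frac{U(p)-p_\emptyset}{a_n},\ \frac{L-\mu n}{(cn)^{1/\gamma}}\Big)\Rightarrow(Z,Y)$.

*Proof.* Couple the ranks with $\eta$ so that, with probability tending to one, the two point sets agree on $(0,\sqrt n]$.

Suppose that $q_n\to\varphi$ pointwise and boundedly on each $(\varepsilon,M]^A$. Suppose also that $\lim_M\limsup_n\|q_n\mathbf 1\{\max r_A>M\}\|=0$ for each $\varepsilon$. Then
$$J_A(q_n)\to I(\varphi)\quad\text{in probability.}\tag{10}$$
Indeed, expanding the product shows that $J_A(q_n\mathbf 1\{\max r_A\le M\})$ converges to (2), and Lemma 8 controls the remainder.

Write $J$ for $J_A$ with $|A|=1$. We have $L-\mu n=J(w)-\int_0^1w(r)\,dr+O(1)$ and $w(r)/(cn)^{1/\gamma}\le Cr^{-1/\gamma}$. By (10), the second coordinate converges to $Y$ in probability.

In the hub case, (7), (10) and Lemma 7 show that the first coordinate converges to $Z$ in probability.

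In the Gaussian case, (7) and Lemmas 7(d) and 8 give
$$U(p)-p_\emptyset=\sum_{i=1}^n\Big(g(R_i)-\int g\,d\nu\Big)+o_P(a_n).$$
Fix $M\ge1$ and condition on the ranks in $(0,M]$. Their number is tight, and they contribute $o_P(a_n)$ because $g(1)=o(a_n)$. The other ranks are i.i.d. uniform on $(M,n]$, and their summands are bounded by $g(1)=o(a_n)$. Their sum has mean $O(g(1))$ and variance
$$(1+o(1))\int_M^ng^2-O(p_\emptyset^2/n)\sim a_n^2 .$$
By Lindeberg's theorem, the first coordinate is asymptotically standard normal and independent of $\eta\cap(0,M]$. Letting $M\to\infty$ gives independence from $Y$. ∎

## 5. From the graph to the U-statistic

Let $\Lambda_n=\{\ell:|\ell-\mu n|\le n^{1/\gamma}\log n\}$. By Proposition 9, $\mathbb P(\ell_n\in\Lambda_n)\to1$. Put $D^\ell=-\mu n\,\partial_\ell\kappa^\ell$, using right derivatives.

**Lemma 10.** *In each model, the following hold uniformly for $\ell\in\Lambda_n$ and ranks above $\varepsilon$.*

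(a) *We have $\kappa^\ell\le Cp$ and $0\le D^\ell\le Cp$. If every non-leaf $v$ has $r_v\le n/\log n$, then $\kappa^\ell=(1+o(1))p$.*

(b) *For almost every $y\in(0,\infty)^V$, if $w(r_v)/\sqrt{\mu n}\to y_v$ for all $v$, then*
$$D^\ell(r)\to\partial_t\prod_{uv\in E}h(ty_uy_v)\Big|_{t=1}.$$

(c) *If $\ell_n\in\Lambda_n$, then*
$$\mathrm{Var}(N\mid R)\le C\sum_{\iota,\iota'}\zeta\cdot p^{\iota(F)\cup\iota'(F)}(R).$$
*The sum is over pairs of injections for which $\iota(F)$ and $\iota'(F)$ share an edge. The factor $\zeta$ is a deterministic $o(1)$ if all common vertices have rank at most $n^{\omega/2}$, and is $1$ otherwise.*

*Proof.* We condition on the ranks throughout. Let $N_{ab}$ be the number of embeddings using the edge $ab$. Note that $W_aW_b/\ell\to\infty$ if $R_a,R_b\le n^{\omega/2}$.

*Independent edges.* Parts (a) and (b) follow from the product formula and $0\le th'(t)\le h(t)$. The Efron–Stein inequality gives
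$$\mathrm{Var}\,N\le\sum_{a<b}\big(1-h(W_aW_b/\ell)\big)\mathbb EN_{ab}^2 .$$
Expanding the squares gives (c).

*ECM: probabilities.* Let $\ell$ be even, and fix a graph $\Gamma$ on given vertices with weights $w_v\le Cn^{1/\gamma}=o(\ell)$. For $e=uv\in E(\Gamma)$, let $X_e$ be the number of pairs joining $u$ and $v$, and put $t_e=w_uw_v/\ell$. Let $\mathcal E$ be the event that all $X_e\ge1$.

Take integers $j_e\ge0$, and put $j_v=\sum_{e\ni v}j_e$ and $|j|=\sum_ej_e$. Choosing the pairs one at a time gives, for bounded $\psi$,
$$\mathbb E\Big[\psi(X)\prod_e(X_e)_{j_e}\Big]=\frac{\prod_v(w_v)_{j_v}}{(\ell-1)(\ell-3)\cdots(\ell-2|j|+1)}\ \mathbb E\,\psi(X'+j).\tag{11}$$
Here $X'$ is defined like $X$, with weights $w_v-j_v$ and $\ell-2|j|$ half-edges.

To prove uniform estimates it suffices to consider sequences along which every $t_e$ converges in $[0,\infty]$. Let $E_0=\{e:t_e\to0\}$. For $e\notin E_0$, both endpoint weights tend to infinity. So (11) with $\psi=1$ gives the following, for both $X$ and $X'$.

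- If $t_e\to0$, then $X_e\to0$ in probability, by Markov's inequality.
- If $t_e\to\infty$, then $X_e\to\infty$ in probability, by Chebyshev's inequality.
- The remaining $X_e$ converge to independent Poisson variables with means $\lim t_e$, by the method of moments.

Now apply (11) with $j=\mathbf 1_{E_0}$ and $\psi=\mathbf 1_{\mathcal E}/\prod_{e\in E_0}X_e$. The last expectation in (11) is asymptotic to $\prod_{e\notin E_0}h(t_e)$. The prefactor is at most $(1+o(1))\prod_{e\in E_0}t_e$, with asymptotic equality if the weights of all non-leaves tend to infinity. Therefore
$$\mathbb P(\mathcal E)\le(1+o(1))\prod_eh(t_e),\tag{12}$$
with asymptotic equality under the same condition. This proves the claims about $\kappa^\ell$. Inserting $\mathbf 1\{X_e\le2\}$ into $\psi$ shows that
$$\mathbb P(\mathcal E,\,X_e\le2)=o(p^\Gamma)\quad\text{if }t_e\to\infty.\tag{13}$$

*ECM: the derivative.* A uniform matching of $\ell+2$ points can be built from one of $\ell$ points as follows. Match the first new point to a uniform choice among the other $\ell+1$ points. If this breaks a pair, match the freed point to the second new point. Each old pair is broken with probability $2/(\ell+1)$. So, for $\Gamma=F$,
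$$\kappa^\ell-\kappa^{\ell+2}=\frac2{\ell+1}\sum_{e\in E}\mathbb P(\mathcal E,\,X_e=1).$$
With (12) this gives $0\le D^\ell\le Cp$. With the Poisson limit and $te^{-t}=th'(t)$, it gives (b).

*ECM: the variance.* List the half-edges in uniformly random order and pair consecutive entries. Let $N'$ be the count after swapping the entries at two independent uniform positions $i,j$. The random transposition walk has spectral gap $2/\ell$ [15], so
$$\mathrm{Var}\,N\le\tfrac\ell2\,\mathbb E(N-N')_+^2 .$$
If the pair at position $i$ joins distinct vertices $a,b$, put $\Delta_i=N_{ab}\mathbf 1\{X_{ab}\le2\}$. Otherwise put $\Delta_i=0$. A swap destroys at most two pairs, so $(N-N')_+\le\Delta_i+\Delta_j$. Hence
$$\mathrm{Var}\,N\le2\sum_{i=1}^\ell\mathbb E\Delta_i^2\le8\sum_{a<b}\mathbb E\big[N_{ab}^2\mathbf 1\{X_{ab}\le2\}\big].$$
Expanding the squares and using (12) and (13) gives (c). ∎

**Proposition 11.** $N=\mathbb E[N\mid R]+o_P(a_n)$.

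*Proof.* By Chebyshev's inequality, it suffices to show that the sum in Lemma 10(c) has $\mathbb E_\varepsilon$-expectation $o(a_n^2)$.

Group the pairs by overlap type. A type is a union $\Gamma=F_1\cup F_2$ of two copies of $F$ whose intersection $H$ contains an edge. By doubling, it contributes at most
$$C\int_{(1,n]^{V(\Gamma)}}\zeta\, p^\Gamma\,dr .$$
Its exponent is
$$f^\Gamma=\tfrac12(2f^{F_1}-f^H)+\tfrac12(2f^{F_2}-f^H).$$

First consider the region where some $v\in V(H)$ has $r_v\ge n^{\omega/2}$, that is, $x_v\le(1-\omega/2)/\gamma$. Lemma 5 and compactness give $f^\Gamma\le2\rho-\delta$ there, for some $\delta>0$. By (4), this region contributes $O(n^{2\rho-\delta}\log^{2k}n)=o(a_n^2)$.

On the remaining region, $\zeta=o(1)$ and $p^H\to1$ uniformly, so $p^\Gamma\le Cp^{F_1}p^{F_2}$. By Cauchy–Schwarz, this region contributes $o(1)\|p_{A_1}\|\,\|p_{A_2}\|$, where $A_1,A_2\subseteq V$ correspond to $V(H)$ in the two copies. This is $o(a_n^2)$ by Lemma 7(b). ∎

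**Proof of Theorem 2.** We have $\mathbb E[N\mid R]=U(\kappa^{\ell_n})$. We compare this with $U(p)$ in two steps.

*Step 1: from $\kappa^{\mu n}$ to $p$.* Let $q=\kappa^{\mu n}-p$. By Lemma 10(a),
$$|q|\le o(1)\,p+Cp\sum_{v:\,\deg v\ge2}\mathbf 1\{r_v>n/\log n\}.$$
For $r_v\ge n^{2-\gamma}$, the arguments of $h$ on all edges at $v$ are bounded. In that range $p$ is therefore comparable to $r_v^{-\deg(v)/\gamma}$ times a function of the other coordinates.

If $\deg v\ge2$, then $\deg(v)/\gamma>1$. So the range $r_v>n/\log n$ carries a uniformly $o(1)$ fraction of $\int p\,dr_v$, and also of $\int p_A^2\,dr_v$ when $v\in A$. Hence $q_\emptyset=o(p_\emptyset)$, and $\|q_A\|=o(a_n)$ for $A\ne\emptyset$. Together with (8), this gives
$$b_n\sim p_\emptyset,\qquad U(\kappa^{\mu n})-b_n=U(p)-p_\emptyset+o_P(a_n).$$
With Lemma 7 and Propositions 9 and 11, this proves the theorem for fixed normalization.

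*Step 2: from $\ell_n$ to $\mu n$.* By Lemma 10(a) and (8), $\mathbb E_\varepsilon|U(D^\ell)-D^\ell_\emptyset|\le Ca_n$ for $\ell\in\Lambda_n$. Integrate this bound over $\Lambda_n$, which has length $o(n)$. We obtain
$$U(\kappa^{\ell_n})-U(\kappa^{\mu n})=-\frac1{\mu n}\int_{\mu n}^{\ell_n}U(D^\ell)\,d\ell=-\frac1{\mu n}\int_{\mu n}^{\ell_n}D^\ell_\emptyset\,d\ell+o_P(a_n).\tag{14}$$
The main term is $O_P(n^{-\theta}b_n)$. If $\rho>\alpha-\theta$, both this term and $a_n'$ are negligible compared with $a_n$, and we are done.

Suppose $\rho\le\alpha-\theta$. Then $\alpha_1\le\alpha_0-\theta$. By Lemma 4, $F$ has no leaf and $x\equiv\frac12$ is the unique maximizer of $f$. Substitute $r_v=c\mu^{-\gamma/2}n^\omega y_v^{-\gamma}$. Lemma 10 and the majorant (5) give $D^\ell_\emptyset/p_\emptyset\to m'(1)/m(1)$, uniformly in $\ell\in\Lambda_n$, where
$$m(t)=\int_{(0,\infty)^V}\prod_{uv\in E}h(ty_uy_v)\prod_vy_v^{-\gamma-1}\,dy=t^{k\gamma/2}m(1)<\infty .$$
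So the main term of (14) is $-(\frac{k\gamma}2+o_P(1))\,b_n(\ell_n-\mu n)/(\mu n)$. Propositions 9 and 11 complete the proof. ∎

## 6. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** By Theorem 2, $a_n'/a_n$ has a limit $\lambda\in[0,\infty]$. Hence $(N-b_n)/(a_n+a_n')$ converges to $(Z-\lambda Y)/(1+\lambda)$, read as $-Y$ if $\lambda=\infty$. In the Gaussian case with $\lambda=0$, the limit is standard normal. We show that in every other case it is neither normal nor constant.

*If $\lambda=\infty$, or if $\lambda>0$ in the Gaussian case,* the limit has infinite second moment.

*Hub case with $\lambda=0$.* The function $\varphi=\sum_v\varphi_v$ is nonincreasing, and $\varphi(1)>0$ by Lemma 7(c). All $\varphi_A$ are nonnegative. So (9) gives
$$\mathbb E[Z\mid\eta\cap(0,1]]\ge\varphi(1)\,|\eta\cap(0,1]| .$$
By Jensen's inequality, $\mathbb Ee^{tZ}\ge\exp(e^{t\varphi(1)}-1)$ for all $t>0$. No normal or constant variable satisfies this.

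*Hub case with $0<\lambda<\infty$.* We must rule out cancellation between $Z$ and $\lambda Y$. Here $\rho=\alpha-\theta$, so $F$ has no leaf and $\alpha=k\omega$.

Marginals of log-concave functions are log-concave [16]. So by (4), $\log p_v(r)$ is within $O(1)$ of a concave function of $\log r$, uniformly on $(0,n]$. Restricting the other ranks to $[n^\omega,2n^\omega]$ gives $p_v(n^\omega)\ge\delta n^{\alpha-\omega}$. On the other hand, $p_v(1)\le Ca_n=n^{\alpha-\theta+o(1)}$.

Extrapolating by concavity, we get $\varphi_v(r)\le Cr^{-(1-\theta/\omega)}$ for all $r\le1$. Since $1-\theta/\omega<1-\theta=1/\gamma$, it follows that $\varphi(r)=o(r^{-1/\gamma})$ as $r\to0$. Given $\eta\cap(0,1]=\{r\}$, the conditional mean of $Z-\lambda Y$ is
$$\varphi(r)-\lambda r^{-1/\gamma}+\lambda/\theta .$$
This is not square integrable on $(0,1]$, so the limit has infinite second moment.

It remains to decide when $\lambda=0$ in the Gaussian case with random normalization. There
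$$a_n'/a_n\asymp n^{\omega/2-\theta}(\log n)^{-\beta},$$
and $\theta-\omega/2=(\tau^2-5)/(4\gamma)$. At $\tau=\sqrt5$ the number $\theta$ is irrational, so (1) is strict, $\beta=0$ and $\lambda>0$. Thus $\lambda=0$ exactly when $\tau>\sqrt5$. ∎

**Proof of Theorem 3.** Always $a_n'=o(b_n)$. Let $P$ be the set of maximizers of $f$.

If $\alpha_1<\alpha_0$, then $\rho<\alpha$ and $a_n=o(b_n)$. If $\alpha_1=\alpha_0$, then $x^\emptyset\in P$, and Lemmas 6 and 7(c) give $a_n\asymp g(1)\asymp\int_1^2g=o(p_\emptyset)$. In both cases $N/b_n\to1$.

Now let $\alpha_1>\alpha_0$. We claim that every $x\in P$ has a coordinate equal to $1/\gamma$. At such a point, leaves have coordinate $0$, because $f$ is strictly decreasing in a leaf coordinate. Non-leaves have coordinate at least $\theta$, by Lemma 4(a).

If all coordinates were below $1/\gamma$, the segment $x^\emptyset+t(x-x^\emptyset)$ would stay in the cube for $0\le t\le1+\delta$. Along it, $x_u+x_v-1$ is negative on edges at leaves and proportional to $t$ on the other edges. So $f$ would be affine in $t$ and maximal at $t=1$, hence constant. This would give $\alpha=\alpha_0$, a contradiction.

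Apply the claim to a point in the relative interior of $P$. It gives a vertex $v$ with $x_v\equiv1/\gamma$ on $P$. By Lemma 6, $p_\emptyset\le2\int_1^Mp_v\le Ca_n$ for some fixed $M$. Also $a_n\asymp g(1)\le Cp_\emptyset$. So $a_n/b_n$ tends to a constant $C_0>0$, and $N/b_n\Rightarrow1+C_0Z$, which is nonconstant.

For positivity, note that $N/b_n=U(p)/p_\emptyset+o_P(1)$. Put $q=p\,\mathbf 1\{\min_vr_v>M\}$, so that $U(p)\ge U(q)$. By monotonicity and doubling, $q_\emptyset\ge\delta_Mp_\emptyset$ for some $\delta_M>0$. For the same reason, $q_A\le Cq_\emptyset/M$ for $A\neq\emptyset$, with $C$ independent of $M$. Hence $\|q_A\|^2\le Cq_\emptyset^2/M$. Now (8) with $\varepsilon=0$ gives
$$\mathbb P\big(U(p)<\tfrac12\delta_Mp_\emptyset\big)\le CM^{-1/2}+o(1).$$
Letting $M\to\infty$ shows that the limit is almost surely positive. ∎

## 7. Examples

**Cliques.** For $K_k$ with $k\ge4$, the left side of (1) is at most $1$, and it vanishes unless $|S|\ge2$. So the count is asymptotically normal for all $\tau\in(2,3)$ with fixed normalization, and exactly for $\tau>\sqrt5$ with random normalization. The scale is then $n^{(k-1/2)\omega}$.

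**Bipartite graphs and graphs with a leaf** never have a normal limit. In (1), take $S$ to be a smaller colour class, or the neighbour of a leaf.

**Cycles.** Deleting $S$ from $C_k$ leaves at most $|S|$ paths. Each contributes $1$ to the left side of (1) if it is a single vertex, and $2\theta<1$ otherwise.

For odd $k$ this gives $\alpha_1-\alpha_0=(2\theta-1)\omega$, so (1) holds exactly when $\tau\le7/3$.

For even $k$, the optimal sets are $\emptyset$ and the two colour classes. So $\alpha_1=\alpha_0$, $d=1$ and $d_1=0$. Thus $N\sim C_2n^{k\omega}\log n$ in probability, with non-normal fluctuations of order $n^{k\omega}$.

**Triangles.** The sets attaining $\alpha_1=2(1+\theta)\omega$ are the singletons. Hence $d_1=0$, and $\varphi_A=0$ for $|A|\ge2$. For fixed $r$, rescale the other two weights by $\mu n/w(r)$. Dominated convergence, with the majorant (5), gives
$$p_v(r)\sim\frac1{\mu n}\Big[\gamma cn\Big(\frac{w(r)}{\mu n}\Big)^{\gamma-1}\int_0^\infty h(y)y^{-\gamma}\,dy\Big]^2 .$$
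So for $\tau>7/3$, the limit $Z$ is a positive multiple of $I(r^{-2\theta})$, which is stable of index $1/(2\theta)$. This completes the table in Section 1.3.

**A limit that is not stable.** Let $F$ consist of an edge $uv$ with $j\ge2$ leaves attached at each end, and put $s=\gamma/j<1$. The unique optimal set is $S=\{u,v\}$. We have $p_{\{u,v\}}(r,r')\sim(w(r)w(r'))^j$ for fixed $r,r'$, and a constant multiple of the right side is an upper bound everywhere. The compensating integrals in (2) therefore converge and cancel against $b_n$. Theorem 2 becomes
$$\frac N{(cn)^{2/s}}\Rightarrow\sum^{\ne}_{r,r'\in\eta}(rr')^{-1/s}.$$
This limit has finite moments of all orders below $s$, as one sees by separating the points in $(0,1]$ and using subadditivity of such powers. Configurations with exactly two points in $(0,1]$ show that its tail is at least $\delta t^{-s}\log t$. A stable law with those moments has tail $O(t^{-s})$. So the limit is not stable, and the normal and stable laws found in [1] do not exhaust the possible limits in scale-free networks.
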